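# Deciding program equations beyond algebraic effects: nested inference and thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exception handling, normalisation and nested inference are natural operations on subprobability kernels, but they are not algebraic. The linear algebra that decides equivalence of probabilistic while programs therefore does not apply to them.

We determine which natural operations keep equivalence decidable. Apart from a mild continuity assumption, the answer depends on a single condition, the absence of *thresholds*. Without thresholds, two programs of size $n$ that differ already do so on $2^{O(n^2)}$ states. With a threshold, no computable bound exists. For semialgebraic operations, equivalence is in EXPSPACE in the first case and undecidable in the second. In particular, equivalence is decidable for while programs with observations, exception handlers and arbitrarily nested inference. These results cover all finite state spaces, and all measurable ones on which loops end almost surely. Some restriction of this kind is necessary.

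## 1 Introduction

Languages such as Church [9] let a program run an inference procedure inside another one, which is how one models agents that reason about themselves or about each other [20]. The semantics of this feature has been studied in depth [19, 22]. But *can one decide whether two programs with nested inference are equal?* Consider the procedures below. The instruction `step` makes a random move and may fail, and `query` conditions a block on not failing.

```c
void walk()    { while (far()) step(); }
void global()  { query { walk(); } }
void myopic()  { while (far()) query { step(); } }
void planner() { while (far())
                   query { step(); observe(succeeds(walk)); } }
```

Write $W=\mathtt{while}\ b\ \mathtt{do}\ a$ for the walk, and $[W]$ for the observation that a trial run of $W$ succeeds. The other three procedures become

$$\mathtt{norm}(W),\qquad \mathtt{while}\ b\ \mathtt{do}\ \mathtt{norm}(a),\qquad \mathtt{while}\ b\ \mathtt{do}\ \mathtt{norm}(a;[W]).$$

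The first and the third agree under every interpretation of $a$ and $b$; this is Doob's transform. The second differs from them. *Can such laws be checked automatically? And which other operations can be added before this becomes impossible?*

**Approach and contributions.** We use the Kleisli representations of Dahlqvist and Neves [6], in which atomic programs are arbitrary kernels and program operations are natural transformations. Their aim was to understand operations that need not be algebraic in the sense of Plotkin and Power [15]. They classified such operations for several monads and examined individual axioms, such as commutativity and idempotence. For the subprobability monad we treat all equations at once, including equations with sequential composition and loops.

With only tests and probabilistic choice, a program is a weighted automaton, and equivalence is decided by Schützenberger's method [18]. Kozen's probabilistic dynamic logic [11] and the calculi of [16, 17] also have only algebraic program operations. With nested inference the weights depend nonlinearly on the future behaviour of other programs, and each loop produces a new such dependency. Logical relations give proof principles for nested queries [22], and there are methods for loops over concrete data, such as [12]. We know of no earlier decision procedure for the equational theory.

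Section 2 introduces the language. Section 3 states the main result, a dichotomy for sets of natural operations (Theorem 3.1). Section 4 gives its positive half, by building one small representation that satisfies the same linear relations between success probabilities as all the others. The construction combines Fischer–Ladner filtration [7] with the saturation of linear spans used by Schützenberger [18] and Karr [10]. The new point is that saturation remains complete for nonlinear and discontinuous operations if it is carried out separately for each pattern of zero probabilities.

Section 5 gives the negative half, and shows what goes wrong with unrestricted divergence or recursion. The resulting boundary resembles the one between qualitative and quantitative probabilistic CTL [3, 5]. Here, however, the decidable side includes exact equalities between probabilities.

Proofs are collected in the appendix.

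## 2 Building a language for nested inference

Let $\mathsf{GM}X$ be the space of subprobability measures on a measurable space $X$, and write $|\mu|$ for the mass of $\mu$. A kernel $K:X\to\mathsf{GM}X$ acts on bounded measurable functions by $K\gamma(x)=\int\gamma\,dK(x)$. We compose kernels so that $(KL)\gamma=K(L\gamma)$.

**Natural operations.** A $k$-ary *natural operation* is a family of maps $\alpha_X:(\mathsf{GM}X)^k\to\mathsf{GM}X$ that commutes with pushforward along measurable maps.

**Proposition 2.1.** *The natural operations are exactly the maps*

$$\alpha(\mu_1,\dots,\mu_k)=\sum_{i\,:\,m_i>0}\phi_i(m)\,\frac{\mu_i}{m_i},\qquad m=(|\mu_1|,\dots,|\mu_k|),$$

*where the coefficients $\phi_i:[0,1]^k\to[0,1]$ satisfy $\sum_i\phi_i\le1$, and $\phi_i(m)=0$ whenever $m_i=0$.*

This is a variant of the classification in [6] and of McConway's theorem on opinion pools [13]. The bound applies to the weights of the *normalised* arguments. The description in [6] bounds the weights of the arguments themselves, which leaves out exception handling, $\mu_1+(1-m_1)\mu_2$.

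A *face* of $[0,1]^k$ is a product of sets chosen from $\{0\}$, $(0,1)$ and $\{1\}$. The faces partition the cube. An operation is *admissible* if its coefficients are continuous on each face. This allows all continuous operations, as well as jumps at mass $0$ or $1$. An operation is *semialgebraic* if the graphs of its coefficients are defined by Boolean combinations of polynomial inequalities over $\mathbb Q$.

**Example 2.2.** The following *basic operations* are admissible.

1. Scaling $\lambda\cdot\mu$, for $\lambda\in[0,1]$.
2. Normalisation $\mathtt{norm}(\mu)=\mu/|\mu|$, with $\mathtt{norm}(0)=0$.
3. Branching on a trial run: $\mathtt{if}\ \mu_1\ \mathtt{then}\ \mu_2\ \mathtt{else}\ \mu_3=|\mu_1|\,\mu_2+(1-|\mu_1|)\,\mu_3$.

**Programs.** Let $\Phi$ be a set of admissible operations. The language $\mathtt{Nest}(\Phi)$ has the grammar

$$p\ ::=\ a\in\mathtt{At}\ \mid\ \mathtt{skip}\ \mid\ p;p\ \mid\ \alpha(p,\dots,p)\ \mid\ \mathtt{while}\ p\ \mathtt{do}\ p,$$

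where $\alpha$ is basic or belongs to $\Phi$. The *size* of a program is the number of nodes of its syntax tree.

A *Kleisli representation* consists of a measurable space $X$ and a kernel $[\![a]\!]$ on $X$ for each atom $a$. It interprets $\mathtt{skip}$ as the identity, sequencing as composition, and operations state by state. Write $|p|=[\![p]\!]1$ for the success probability of $p$, which is a function of the state. For a loop $W=\mathtt{while}\ r\ \mathtt{do}\ p$ put

$$g=|r|,\qquad K=g\,[\![p]\!],\qquad [\![W]\!]\gamma=\sum_{j\ge0}K^j\big((1-g)\gamma\big).\tag{1}$$

The usual constructs are definable:

$$\begin{aligned}
\mathtt{abort}&=0\cdot\mathtt{skip}, & p+_\lambda q&=\mathtt{if}\ \lambda\cdot\mathtt{skip}\ \mathtt{then}\ p\ \mathtt{else}\ q,\\
\neg p&=\mathtt{if}\ p\ \mathtt{then}\ \mathtt{abort}\ \mathtt{else}\ \mathtt{skip}, & \mathtt{try}\ p\ \mathtt{catch}\ q&=\mathtt{if}\ p\ \mathtt{then}\ \mathtt{norm}(p)\ \mathtt{else}\ q.
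\end{aligned}$$

The program $[p]=\neg\neg p$ keeps the state and succeeds with probability $|p|$. For a fresh atom $a$, the program $\mathtt{norm}[a]$ is the partial identity on an arbitrary measurable set. So Boolean tests are definable too.

**Regular representations.** With the notation of (1), let $\chi$ be the indicator of $\{|W|>0\}$. A representation is *regular* for some given programs if $K^j\chi\to0$ pointwise for each of their loops. In words, a run that iterates forever almost surely reaches a state from which leaving the loop has probability zero.

If every loop almost surely exits or fails, then $K^j1\to0$ and the representation is regular. Every finite representation is regular as well. Indeed, $K^j|W|$ is the tail of a convergent series, and on a finite space $\chi$ is at most a constant multiple of $|W|$.

Two programs are *equivalent* if they denote the same kernel in every representation that is regular for them. In decision problems the constants $\lambda$ are algebraic numbers, each given by a polynomial and an isolating interval.

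## 3 Classifying operations

What matters about an operation is what it can do with success probabilities. For $\alpha\in\Phi$ put

$$\mathrm{mix}(r,s,t)=rs+(1-r)t,\qquad \mathrm{race}(s,t)=\frac{s}{s+t},\qquad \hat\alpha(m,s)=\sum_i\phi_i(m)\,s_i,$$

with $\mathrm{race}(0,0)=0$. The *derived functions* of $\Phi$ are the functions $[0,1]^j\to[0,1]$ obtained by composing these with projections and real constants. They include products, $1-t$, and $\hat\alpha$ for every basic $\alpha$.

A *threshold* of $\Phi$ is a pair of unary derived functions that agree on a nonempty open subinterval of $(0,1)$ but not on all of $(0,1)$.

**Theorem 3.1 (Dichotomy).** *Let $\Phi$ be a set of admissible operations.*

1. *Suppose that $\Phi$ has no threshold. Then two inequivalent programs of $\mathtt{Nest}(\Phi)$ of total size $n$ differ in a representation with $2^{O(n^2)}$ states, where the implied constant is absolute. If $\Phi$ is finite and semialgebraic, equivalence is decidable in EXPSPACE.*
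2. *Suppose that $\Phi$ has a threshold. Then no computable function of $n$ bounds the number of states needed, even for programs that differ in some finite representation. If $\Phi$ is finite and semialgebraic, equivalence is undecidable.*

The absence of thresholds is used only through the following lemma.

**Lemma 3.2.** *Suppose that $\Phi$ has no threshold.*

1. *A derived function maps each face continuously into a single face of $[0,1]$.*
2. *If a linear combination of unary derived functions vanishes on a nonempty open subinterval, then it vanishes on $(0,1)$.*

In most cases the condition can be read off the coefficients. Call an operation *analytic* if its coefficients are real analytic on each face. Call it *sign-constant* if, on each face, each of $\phi_1,\dots,\phi_k$ and $1-\sum_i\phi_i$ vanishes everywhere or nowhere.

**Proposition 3.3.** *A set of analytic, sign-constant operations has no threshold. Conversely, if $\Phi$ has no threshold, then its operations are sign-constant, and a coefficient that equals a polynomial on a nonempty open part of a face equals it on the whole face.*

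So for analytic or piecewise polynomial coefficients, the first condition is necessary and sufficient.

**Example 3.4.**

1. *Tempered choice* has $\phi_i=m_i^\beta/\sum_jm_j^\beta$ for some $\beta>0$, and fails if all masses vanish. It has no threshold, and it is semialgebraic when $\beta$ is rational. With two arguments and $\beta=1$ it is Barker's acceptance rule.
2. The *Metropolis rule* has $\phi_1=\min(1,m_1/m_2)$ and $\phi_2=1-\phi_1$ when both masses are positive, and fails otherwise. The function $\phi_1(t,\frac12)$ and the constant $1$ form a threshold.
3. The unary operation with $\phi(m)=m(2m-1)^2$ is polynomial but not sign-constant. It too makes equivalence undecidable.

**Corollary 3.5.** *Equivalence in $\mathtt{Nest}(\emptyset)$, the language of loops, tests, probabilistic choice, exception handling and nested inference, is in EXPSPACE and is EXPTIME-hard. An equation of this language that holds on all finite state spaces holds in every regular representation.*

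## 4 Constructing small representations

Throughout this section $\Phi$ has no threshold. We fix finitely many programs of total size $n$, and $\mathtt{At}$ denotes the finite set of their atoms.

**Observations.** A *node* is an occurrence of a subprogram. A partial function $\mathrm{next}$ on nodes records what is executed afterwards:

- if $r$ is the left operand of $r;r'$, then $\mathrm{next}(r)=r'$;
- if $r$ is the body of a loop $W$, then $\mathrm{next}(r)=W$;
- if $r$ is the right operand of a sequential composition, or an argument of an operation, then it inherits $\mathrm{next}$ from its parent;
- on roots and on guards of loops, $\mathrm{next}$ is undefined.

A *stack* is a possibly empty list of nodes $r_1\dots r_k$ with $r_{i+1}=\mathrm{next}(r_i)$. Since $\mathrm{next}$ moves strictly forward in post-order, there are at most $n(n+1)/2$ nonempty stacks. An *observation* is an expression

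$$\varphi\ ::=\ 1\ \mid\ \overline\varphi\ \mid\ \langle r\rangle\varphi$$

whose nodes, read from left to right, form a stack. We identify $\overline{\overline\varphi}$ with $\varphi$, so the set $\Gamma$ of observations is finite. In a representation, an observation denotes a function $X\to[0,1]$, by the rules $\overline\varphi=1-\varphi$ and $\langle r\rangle\varphi=[\![r]\!]\varphi$.

The *profile* of a state $x$ is the vector $u(x)=(\varphi(x))_{\varphi\in\Gamma}$. Its *type* is the face of $[0,1]^\Gamma$ that contains $u(x)$. As $\Gamma$ is closed under complement, a type is determined by the observations that vanish on it.

**Lemma 4.1.** *Put $\ell=n^2+n+1$. Over all representations, the profiles span a space of dimension at most $\ell$ and have at most $2^\ell$ types.*

**One step.** The profile of a state depends only on the expected profile after each atom.

**Lemma 4.2.** *There is a map $F:([0,1]^\Gamma)^{\mathtt{At}}\to[0,1]^\Gamma$, whose coordinates are derived functions, such that in every representation*

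$$u(x)=F\Big(\big([\![a]\!]u(x)\big)_{a\in\mathtt{At}}\Big).$$

**Filtration.** Merging the states of each type changes their profiles, but the types themselves can be preserved.

**Lemma 4.3.** *For every regular representation there is a representation on the finite set of its types in which the state $\tau$ has type $\tau$.*

**Saturation.** We start from a filtration and add states one at a time, for as long as this enlarges the span of the profiles of some type. By Lemma 3.2, the final spans are closed under steps of $F$. Finally, every profile in a regular representation is a limit of profiles obtained from the filtration by finitely many such steps. This gives the following result.

**Theorem 4.4.** *There is a representation $Y$ with at most $\ell\,2^\ell$ states such that every profile of every regular representation is a linear combination of profiles of $Y$ of the same type.*

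Equality of two programs can be expressed as a linear equation between two observations. Hence it can be tested in $Y$ alone.

## 5 Adding thresholds, divergence and recursion

A *probabilistic automaton* over a finite alphabet $\Sigma$ consists of rational stochastic matrices $(M_a)_{a\in\Sigma}$ and a vector $z$ with entries in $\{0,1\}$. It accepts $w=a_1\dots a_j$ with probability $A(w)=(M_{a_1}\cdots M_{a_j}z)_1$. We use three known undecidable problems:

- whether $A(w)\ge\frac12$ for some word $w$ [14, 8];
- whether $A(w)>\frac12$ for some word $w$ [14, 8];
- whether $\sup_wA(w)=1$ [8].

**Lemma 5.1.** *From a probabilistic automaton one can compute a program $U$ of $\mathtt{Nest}(\emptyset)$, with rational constants, that has the following properties. At every state of every representation, $|U|$ is either $0$ or a countable convex combination of the numbers $A(w)$. For each word $w$, some state of some finite representation has $|U|=A(w)$.*

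**A negative result for thresholds.** A threshold lets an equation compare $|U|$ with $\frac12$.

**Theorem 5.2.** *If $\Phi$ is finite and semialgebraic and has a threshold, then equality of programs of $\mathtt{Nest}(\Phi)$ is undecidable over every class of representations that contains the finite ones.*

**A negative result for divergence.** Regularity cannot be dropped from Corollary 3.5. The idea, chaining words whose acceptance probabilities have a positive product, is familiar from probabilistic Büchi automata [1].

**Theorem 5.3.** *It is undecidable whether two programs of $\mathtt{Nest}(\emptyset)$ are equal in all countable representations, regular or not.*

**A negative result for recursion.** Loops cannot be replaced by general recursion either. Read a context-free grammar as a recursive program $p$ that chooses its rules uniformly at random, and let $e$ be a fresh atom. Then $\mathtt{norm}[p;e]$ tests whether $|w;e|>0$ for some word $w$ of the language. The representations consisting of a single path show that two such tests are equal exactly when the two languages are equal, which is undecidable.

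## 6 Conclusion

Algebraicity is not what makes equivalence of probabilistic while programs decidable. Among admissible semialgebraic operations, decidability holds exactly when there is no threshold, and nested inference satisfies this condition.

Three questions are not settled here. The complexity in Corollary 3.5 lies between EXPTIME and EXPSPACE. We give a decision procedure but no complete system of axioms. Finally, the argument about recursion uses normalisation. With probabilistic choice alone, that problem amounts to multiplicity equivalence of context-free grammars, which is a long-standing open problem [2].

## Appendix: Proofs

**Proof of Proposition 2.1.** The displayed maps are natural, because pushforward is linear and preserves mass.

Conversely, let $\alpha$ be natural and fix $m$. Let $\phi_i(m)$ be the mass that $\alpha(m_1\delta_1,\dots,m_k\delta_k)$ gives to the point $i$ of $\{1,\dots,k\}$. For $0\le t\le m_i$, add a point $0$ and replace the $i$-th argument by $t\delta_0+(m_i-t)\delta_i$. Let $h_i(t)$ be the mass that the result gives to $0$.

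Given measures $\mu_i$ on $X$ with masses $m_i$, place $\mu_i$ on the $i$-th copy of $X$ in $X\times\{1,\dots,k\}$, and let $\nu$ be the result of applying $\alpha$. For measurable $B\subseteq X$, consider the map that sends $B\times\{i\}$ to $0$ and every other point to the index of its copy. Naturality along this map gives

$$\nu(B\times\{i\})=h_i(\mu_i(B)).$$

Taking $X$ with three points shows that $h_i(t+t')=h_i(t)+h_i(t')$ whenever $t+t'\le m_i$. A nonnegative additive function is linear. Moreover $h_i(m_i)=\nu(X\times\{i\})=\phi_i(m)$, so $\phi_i(m)=0$ if $m_i=0$. Pushing $\nu$ forward to $X$ gives the formula. ∎

**Proof of Lemma 3.2.** (1) We use induction on the construction of a derived function $f$. The claim is clear for projections and constants. Otherwise, the arguments of the outermost symbol map the given face continuously into a single face. The functions $\mathrm{mix}$, $\mathrm{race}$ and $\hat\alpha$ are continuous on faces, so $f$ is continuous on the given face.

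Let $y,y'$ lie in this face, with $f(y)>0$. Choose an affine path $c$ from $[0,1]$ into the face that passes through $y$ and $y'$ at interior times. Its coordinates are derived. The derived function $\mathrm{race}(f(c(t)),0)$ is the indicator of $f(c(t))>0$, and by continuity it equals $1$ on an interval. As there is no threshold, it equals $1$ on $(0,1)$. Hence $f(y')>0$. The same argument applies to $1-f$.

(2) Separate the positive and negative coefficients to write the combination as $C(f-f')$, where $C>0$ and $f,f'$ are subconvex combinations of derived functions. Then $f$ and $f'$ are derived, and they do not form a threshold. ∎

**Proof of Proposition 3.3.** Suppose that the operations are analytic and sign-constant. Then $\mathrm{mix}$, $\mathrm{race}$ and each $\hat\alpha$ are analytic on each face and map it into a single face. For $\hat\alpha$, this follows from its definition and from

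$$1-\hat\alpha(m,s)=\Big(1-\sum_i\phi_i(m)\Big)+\sum_i\phi_i(m)(1-s_i).$$

Both properties are preserved by composition. So unary derived functions are analytic on $(0,1)$, and no two of them form a threshold.

Conversely, suppose that there is no threshold. The functions $\phi_i$ and $1-\sum_i\phi_i$ are derived, so the operations are sign-constant by Lemma 3.2(1). If $\phi_i$ equals a polynomial on an open part of a face, restrict both to an affine path in the face that passes, at interior times, through that part and through any given point. A polynomial in $t$ is a linear combination of the derived functions $t^j$, so Lemma 3.2(2) applies. ∎

**Proof of Lemma 4.1.** The *outcomes* of a stack $r_1\dots r_k$ are the observations

$$\langle r_1\rangle\cdots\langle r_k\rangle1\qquad\text{and}\qquad\langle r_1\rangle\cdots\langle r_{i-1}\rangle\overline{\langle r_i\rangle1}\quad(1\le i\le k).$$

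They sum to $1$. By induction, every observation equals, in all representations, the sum of a fixed set of outcomes of its stack. Indeed, complementing an observation complements this set, and prefixing $\langle r\rangle$ sends outcomes to outcomes of the longer stack.

A prefix of a stack is a stack, so there are at most $n(n+1)+1=\ell$ outcomes in all. Profiles are the images of vectors of outcomes under a fixed linear map. Since outcomes are nonnegative, the set of vanishing outcomes determines the type. ∎

**Proof of Lemma 4.2.** We first split each kernel as $[\![r]\!]=o_r\cdot\mathrm{id}+r^+$, where $o_r$ is a nonnegative function and $r^+$ is a kernel. The first part accounts for runs that execute no atom. Write $o_i$ for $o_{r_i}$.

- For $\mathtt{skip}$, take $o_r=1$ and $r^+=0$. For an atom $a$, take $o_r=0$ and $r^+=[\![a]\!]$.
- For $r=r_1;r_2$, take $o_r=o_1o_2$ and $r^+=o_1r_2^++r_1^+[\![r_2]\!]$.
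- For $r=\alpha(r_1,\dots,r_k)$, combine the splittings of the $r_i$ with the weights $\phi_i(m)/m_i$, where $m_i=|r_i|$. Terms with $m_i=0$ are omitted.
- For $r=\mathtt{while}\ r_0\ \mathtt{do}\ r_1$, put $g=|r_0|$ and $D=1-go_1$. Unfolding the loop once gives $D\,[\![r]\!]=(1-g)\,\mathrm{id}+g\,r_1^+[\![r]\!]$. Where $D>0$, divide by $D$ to obtain the splitting. Where $D(x)=0$, we have $g(x)=1$ and $K(x)=\delta_x$, so $[\![r]\!](x)=0$. There we take both parts to be zero.

Let $v=([\![a]\!]u(x))_a$. For each $\langle r\rangle\varphi\in\Gamma$ we construct a derived function $E_{r,\varphi}$ of $t$ and $v$, independent of the representation, such that

$$E_{r,\varphi}(t)=o_r(x)\,t+r^+\varphi(x)\qquad(0\le t\le1).$$

The argument $v$ is suppressed. We use induction on $r$. The definition of $\mathrm{next}$ ensures that all observations used below belong to $\Gamma$.

- Put $E_{\mathtt{skip},\varphi}(t)=t$ and $E_{a,\varphi}(t)=v_{a,\varphi}$.
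- For $r=r_1;r_2$, put $E_{r,\varphi}(t)=E_{r_1,\langle r_2\rangle\varphi}\big(E_{r_2,\varphi}(t)\big)$.
- For $r=\alpha(r_1,\dots,r_k)$, put $E_{r,\varphi}(t)=\hat\alpha(m,s)$, where
 $$m_i=E_{r_i,1}(1),\qquad s_i=\mathrm{race}\big(E_{r_i,\varphi}(t),\,E_{r_i,\overline\varphi}(1-t)\big).$$
 The two arguments of the race sum to $m_i$. So $s_i=E_{r_i,\varphi}(t)/m_i$ when $m_i>0$, as required.
- For a loop, let $g=E_{r_0,1}(1)$ and $E'=E_{r_1,\langle r\rangle\varphi}$, and put
 $$E_{r,\varphi}(t)=\mathrm{race}\big(\mathrm{mix}(g,E'(0),t),\ \mathrm{mix}(g,1-E'(1),1-t)\big).$$
 The first argument is $g\,r_1^+[\![r]\!]\varphi+(1-g)t$, and the two arguments sum to $D$. This gives the required value, also when $D=0$.

Finally, put $F_1=1$, $F_{\overline\varphi}=1-F_\varphi$ and $F_{\langle r\rangle\varphi}=E_{r,\varphi}(F_\varphi)$. ∎

**Proof of Lemma 4.3.** Let $X$ be the given representation and $Y_0$ the set of its types. Let $\pi:X\to Y_0$ be the measurable map that sends a state to its type. For $\varphi\in\Gamma$, let $Z(\varphi)\subseteq Y_0$ be the set of types whose $\varphi$-coordinate is $0$.

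Call $\sigma$ an $a$-*successor* of $\tau$ if $[\![a]\!](x)$ gives positive mass to $\pi^{-1}(\sigma)$ for some $x$ of type $\tau$. Interpret $a$ at $\tau$ by spreading mass uniformly over the $a$-successors. The total mass is $0$, $\frac12$ or $1$, according to the face of $|a|$ in $\tau$. There are no successors exactly when this mass is $0$.

Primes denote values in this new representation. We prove three statements by induction on the node $r$.

- **(i)** If $[\![r]\!](x)$ gives positive mass to $\pi^{-1}(\sigma)$, then $[\![r]\!]'(\pi x)$ gives positive mass to $\sigma$.
- **(ii)** If $\langle r\rangle\varphi\in\Gamma$ and $\tau\in Z(\langle r\rangle\varphi)$, then $[\![r]\!]'(\tau)$ is concentrated on $Z(\varphi)$.
- **(iii)** The numbers $|r|(x)$ and $|r|'(\pi x)$ lie in the same face.

Statements (i) and (ii) together give

$$\tau\in Z(\langle r\rangle\varphi)\iff[\![r]\!]'(\tau)\text{ is concentrated on }Z(\varphi).\tag{2}$$

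Taking $\varphi=1$ shows that $|r|(x)=0$ exactly when $|r|'(\pi x)=0$. So for (iii) it remains only to treat mass $1$.

For $\mathtt{skip}$ and atoms, all three statements follow from the definitions. In the other cases, (iii) for the children and Lemma 3.2(1) show that the guard $g$, the coefficients $\phi_i(m)$ and their sum lie in the same faces at $x$ and at $\pi x$.

*Statement (i).* This property of a pair of kernels is preserved by composition and by countable sums. It is also preserved by multiplication with nonnegative weights that have the same sign at $x$ and at $\pi x$. This covers all constructs.

*Statement (ii).* For $r=r_1;r_2$ we have $Z(\langle r\rangle\varphi)=Z(\langle r_1\rangle\langle r_2\rangle\varphi)$, and we apply (ii) twice. For an operation, $\tau\in Z(\langle r\rangle\varphi)$ implies $\tau\in Z(\langle r_i\rangle\varphi)$ for each $i$ with a positive coefficient, and we apply (ii) to these $r_i$.

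For a loop with body $r_1$, put $\psi=\langle r\rangle\varphi$. In $X$ we have $\psi=(1-g)\varphi+g\langle r_1\rangle\psi$. By (ii) for $r_1$, the set $Z(\psi)$ is closed under the transitions of $K'$. Its members with $g'<1$ lie in $Z(\varphi)$. Now (ii) follows from (1).

*Statement (iii).* For $r=r_1;r_2$, the mass is $1$ exactly when $|r_1|=1$ and $[\![r_1]\!]$ is concentrated on $\{|r_2|=1\}$. Apply (iii) for both children, and (2) for $r_1$ with $\varphi=\overline{\langle r_2\rangle1}$. For an operation, the mass is $\sum_i\phi_i(m)$, which was treated above.

For a loop with body $r_1$, put $h=1-|r|$, so that

$$h=g\,(1-|r_1|)+Kh.\tag{3}$$

Call a state *bad* if $|r|=0$ or $g(1-|r_1|)>0$ there. In any regular representation, $h(x)>0$ exactly when some $K^j(x)$ gives positive mass to the bad states. One direction holds because $h\ge K^jh$ and $h>0$ on bad states. For the other, if no $K^j(x)$ gives them positive mass, then (3) gives $h(x)=K^jh(x)\le K^j\chi(x)\to0$.

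This applies both to $X$ and to the finite representation $Y_0$. By what has been proved, $x$ is bad exactly when $\pi x$ is. If $h(x)>0$, then (i) for the kernels $K^j$ gives $h'(\pi x)>0$. If $h(x)=0$, then $\pi x\in Z(\overline{\langle r\rangle1})$. This set contains no bad state. It is closed under $K'$, by (3) and by (ii) for $r_1$. So $h'(\pi x)=0$, and the induction is complete.

It remains to see that an observation $\varphi$ vanishes at the state $\tau$ exactly when $\tau\in Z(\varphi)$. We use induction on the length of its stack, the empty stack being clear. For $\langle r\rangle\varphi$ this is (2). For its complement use $\overline{\langle r\rangle\varphi}=\overline{\langle r\rangle1}+\langle r\rangle\overline\varphi$, together with (iii) and (2). ∎

**Proof of Theorem 4.4.** *Construction.* There are finitely many types. So a finite disjoint union of regular representations contains every type that occurs in any regular representation. This union is regular. Let $Y_0$ be the representation that Lemma 4.3 gives for it.

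For a finite representation, let $L_\tau$ be the span of its profiles of type $\tau$. An *extension* adds one state, from which each atom leads into the old states by an arbitrary subdistribution. The old profiles do not change. Starting from $Y_0$, perform extensions that increase $\sum_\tau\dim L_\tau$ for as long as possible. This sum always equals the number of states. By Lemma 4.1, the process stops at a representation $Y$ with at most $\ell\,2^\ell$ states.

From now on $L_\tau$ refers to $Y$, and $C_\tau=L_\tau\cap\tau$.

*Closure under one step.* Let $v_a=\sum_{\tau\in Y_0}t_{a\tau}v_{a\tau}$, where $v_{a\tau}\in C_\tau$, $t_{a\tau}\ge0$ and $\sum_\tau t_{a\tau}\le1$. We claim that $F(v)\in C_\sigma$, where $\sigma$ is the face containing $F(v)$.

Let $c_\tau$ be the average of the profiles of $Y$ of type $\tau$. For $0\le s\le1$ put

$$v_{a\tau}(s)=(1-s)c_\tau+s\,v_{a\tau},\qquad v_a(s)=\sum_\tau t_{a\tau}v_{a\tau}(s),\qquad w(s)=F(v(s)).$$

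Each $v_{a\tau}(s)$ stays in the face $\tau$, so $v(s)$ stays in a single face. By Lemma 3.2(1), $w$ is continuous on $[0,1]$ and stays in $\sigma$. Its coordinates are derived functions of $s$.

All the vectors $v_{a\tau}$ and all profiles have the value $1$ at the observation $1$. Hence $v_{a\tau}$ is an *affine* combination of profiles of $Y$ of type $\tau$. For small $s$, therefore, $v_{a\tau}(s)$ is a *convex* combination of them. By Lemma 4.2, $w(s)$ is then the profile of the new state of an extension of $Y$. So $w(s)\in L_\sigma$, by the choice of $Y$.

Thus a linear form that vanishes on $L_\sigma$ vanishes on $w(s)$ for small $s$. By Lemma 3.2(2) it does so for all $s\in(0,1)$, and by continuity also for $s=1$. This proves the claim.

*Unrolling.* Let $X$ be any regular representation, with type map $\pi:X\to Y_0$. Define a representation on the disjoint union of $Y$ and $X\times\{1,2,\dots\}$, and write $(x,0)$ for the state $\pi(x)$ of $Y$. On $Y$ the atoms act as before. At $(x,j+1)$, the atom $a$ denotes the pushforward of $[\![a]\!](x)$ along $y\mapsto(y,j)$. Tildes denote values in this representation.

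We show by induction on $j$ that

$$\tilde u(x,j)\in C_{\pi(x)}.\tag{4}$$

This holds for $j=0$. For the inductive step, split the integral $\int\tilde u(y,j)\,d[\![a]\!](x)(y)$ according to the type of $y$. An average of vectors in $C_\tau$ lies in $C_\tau$, so the claim above applies. By Lemma 4.2, $\tilde u(x,j+1)\in C_\sigma$ for some $\sigma$. Moreover, the integral lies in the same face as $[\![a]\!]u(x)$, because $\tilde u(y,j)$ and $u(y)$ lie in the same face for every $y$. So $\sigma=\pi(x)$, by Lemmas 4.2 and 3.2(1).

*Convergence.* For a measurable $[0,1]$-valued function $\tilde\gamma$, write $\tilde\gamma\rightsquigarrow\gamma$ if $\tilde\gamma(x,j)\to\gamma(x)$ for every $x$ as $j\to\infty$. We prove by induction on the node $r$ that

$$\tilde\gamma\rightsquigarrow\gamma\quad\text{implies}\quad\widetilde{[\![r]\!]}\,\tilde\gamma\rightsquigarrow[\![r]\!]\gamma.\tag{5}$$

For atoms this is dominated convergence. For $\mathtt{skip}$ and sequential composition it is immediate.

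For an operation, the vector of masses of its arguments at $(x,j)$ converges to the one at $x$. By (4) it does so within a single face. Admissibility then gives convergence of the weights $\phi_i(m)/m_i$, and (5) follows.

For a loop and any $J$, we have

$$\widetilde{[\![r]\!]}\,\tilde\gamma=\sum_{i<J}\tilde K^i\big((1-\tilde g)\tilde\gamma\big)+R_J,\qquad 0\le R_J\le\tilde K^J\tilde\chi .$$

By (4), $\tilde\chi(x,j)=\chi(x)$. By the induction hypothesis, the finite sum converges to the corresponding sum in $X$, and $\tilde K^J\tilde\chi\rightsquigarrow K^J\chi$. Since $X$ is regular, $K^J\chi\to0$ as $J\to\infty$. This proves (5).

By induction on observations, (5) gives $\tilde u(x,j)\to u(x)$. The subspace $L_{\pi(x)}$ is closed, so (4) gives $u(x)\in L_{\pi(x)}$. ∎

**Proof of Theorem 3.1(1).** Let $p,q$ be the two programs and $e$ a fresh atom. The function $|e|$ can be any measurable function into $[0,1]$, and its choice does not affect regularity. So if $p$ and $q$ are inequivalent, then $\langle p;e\rangle1-\langle q;e\rangle1$ is nonzero on some profile of a regular representation. Apply Theorem 4.4 to $p;e$ and $q;e$. The same linear form is then nonzero on a profile of $Y$. Hence $p$ and $q$ differ in $Y$, which has at most $N=2^{O(n^2)}$ states.

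Now let $\Phi$ be finite and semialgebraic. By adding isolated states, it suffices to consider representations with exactly $N$ states. We describe them by an existential formula over the reals, with variables for the entries of the matrix of each node. The constraints for atoms, $\mathtt{skip}$, composition and operations are immediate from the definitions.

For a loop $W$, add a vector of variables $h\ge0$, and require at each state $x$ one of the following:

- $h(x)=0$, $Kh(x)=0$, $g(x)=1$, and row $x$ of the matrix $W$ is zero;
- $h(x)=1+Kh(x)$, and the equation $W=(1-g)\,\mathrm{id}+KW$ holds in row $x$.

The true matrix satisfies these constraints with $h=\sum_jK^j\chi$. This sum is finite, because $\{\chi=0\}$ is closed under $K$ and the powers of the remaining block of $K$ tend to zero.

Conversely, suppose that the constraints hold. The states with $h=0$ are closed under $K$ and never exit, so their true rows are zero. On the other states, $\sum_jK^j1_{\{h>0\}}\le h$. So the linear equation has only one solution there, which is the true one.

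Inequivalence is thus expressed by an existential sentence whose length is polynomial in $N$ and in the length of the input. The existential theory of the reals is in PSPACE [4], which gives the EXPSPACE bound. ∎

**Proof of Corollary 3.5.** By Proposition 3.3 the empty set has no threshold, so only hardness remains. Satisfiability in propositional dynamic logic is EXPTIME-hard and coincides with finite satisfiability [7].

Translate primitive propositions as Boolean tests, negation as $\neg$, conjunction as sequencing, and a diamond $\langle\rho\rangle\varphi$ as $\mathtt{norm}[\rho;\varphi]$. Translate union as $+_{1/2}$, a test $\varphi?$ as $\varphi$, and $\rho^*$ as $\mathtt{while}\ \frac12\cdot\mathtt{skip}\ \mathtt{do}\ \rho$.

The supports of the atoms of a finite representation form a Kripke structure, and every finite Kripke structure arises in this way. By induction, the support of a translated program is its relation, and a translated formula is the partial identity on its truth set. So a formula is satisfiable exactly when its translation is inequivalent to $\mathtt{abort}$. ∎

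**Proof of Lemma 5.1.** Use the letters of $\Sigma$ and a further symbol $e$ as atoms, and put $\varepsilon=1/(|\Sigma|+1)$. Consider the system of equations between kernels

$$x_i=\varepsilon z_i\,e+\sum_{a,j}\varepsilon M_a(i,j)\ a;x_j.$$

It is a contraction, and its unique solution has $x_1=\sum_w\varepsilon^{|w|+1}A(w)\ w;e$.

We express this solution by a program. Using probabilistic choice and scaling, write the system as

$$x_i=\lambda_{i0}\,p_{i0}+\sum_{j=1}^k\lambda_{ij}\ p_{ij};x_j,$$

where the $p_{ij}$ are programs and each $(\lambda_{ij})_{j\ge0}$ is a rational probability vector with $\lambda_{i0}>0$. Put $V=\mathtt{while}\ \lambda_{kk}\cdot\mathtt{skip}\ \mathtt{do}\ p_{kk}$. The last equation is equivalent to

$$x_k=\frac{\lambda_{k0}}{1-\lambda_{kk}}\ V;p_{k0}+\sum_{j=1}^{k-1}\frac{\lambda_{kj}}{1-\lambda_{kk}}\ V;p_{kj};x_j .$$

Substitute this into the other equations and collect terms by bilinearity. The result is a system of the same form with one unknown fewer. In the end we obtain a program $P$ for $x_1$. Replacing $z$ by $1-z$ gives a program $Q$ with $1-A(w)$ in place of $A(w)$.

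The program $\mathtt{while}\ \frac12\cdot\mathtt{skip}\ \mathtt{do}\ \neg P$ has mass $1/(1+|P|)$. Hence

$$U=\mathtt{while}\ \big(\mathtt{while}\ \tfrac12\cdot\mathtt{skip}\ \mathtt{do}\ \neg P\big)\ \mathtt{do}\ \neg Q\tag{6}$$

has mass $\mathrm{race}(|P|,|Q|)$. This is $0$ or the average of the numbers $A(w)$ with weights proportional to $\varepsilon^{|w|+1}|w;e|$.

Given $w$, take the path of $|w|+1$ states whose transitions spell $w$, and let $e$ succeed only at the last state. At the first state, $|U|=A(w)$. ∎

**Proof of Theorem 5.2 and Theorem 3.1(2).** *Normalising the threshold.* Let $f,f'$ be a threshold, and let $t_0$ lie in an open interval on which they agree. After replacing $t$ by $1-t$ if necessary, they differ somewhere in $(t_0,1)$. Let $\theta\in(t_0,1)$ be the infimum of the points of $(t_0,1)$ where they differ. Precompose both functions with $t\mapsto\theta+\delta(2t-1)$ for a small $\delta>0$. The set $O=\{t\in[0,1]:f(t)\ne f'(t)\}$ is now nonempty and has infimum $\frac12$.

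If $\Phi$ is semialgebraic, this is a first-order condition on the constants occurring in $f$ and $f'$. By Tarski's theorem [21], the constants can then be chosen algebraic.

Let $\bowtie$ be $\ge$ if $\frac12\in O$, and $>$ otherwise. Then $[0,t]$ meets $O$ exactly when $t\bowtie\frac12$.

*Programming derived functions.* Take a fresh test $b$ and a fresh atom $d$, and put

$$\mathtt{yes}=\mathtt{norm}(d;b),\qquad\mathtt{no}=\mathtt{norm}(d;\neg b).$$

Both have mass $0$ or $1$. Call a state *good* if both have mass $1$. At a good state, $|\mathtt{yes};b|=1$ and $|\mathtt{no};b|=0$.

Any derived function of the masses of given programs is, at all good states, the mass of a single program. For constants use scaling, for $\mathrm{mix}$ use $\mathtt{if}$, and for $\mathrm{race}$ use (6). For $\hat\alpha$ applied to the masses of $r_1,\dots,r_k,s_1,\dots,s_k$, use

$$\alpha(q_1,\dots,q_k);b\qquad\text{with}\qquad q_i=[r_i];\mathtt{if}\ s_i\ \mathtt{then}\ \mathtt{yes}\ \mathtt{else}\ \mathtt{no}.$$

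This is correct because $|q_i|=|r_i|$ and $|q_i;b|=|r_i||s_i|$ at good states.

*The reduction.* Given an automaton, take $U$ from Lemma 5.1 and another fresh atom $c$. The program $[c];U$ has mass $|c||U|$. Let $R$ and $R'$ be programs with masses $f(|c||U|)$ and $f'(|c||U|)$ at good states. The programs

$$[\mathtt{yes}];[\mathtt{no}];[R]\qquad\text{and}\qquad[\mathtt{yes}];[\mathtt{no}];[R']\tag{7}$$

differ exactly at the good states where $|c||U|\in O$.

If they differ in any representation, then $|U|\bowtie\frac12$ at some state. By Lemma 5.1, $A(w)\bowtie\frac12$ for some $w$.

Conversely, suppose that $A(w)\bowtie\frac12$. Take a finite representation and a state $x$ with $|U|(x)=A(w)$. Add two $d$-successors of $x$, exactly one of which satisfies $b$. Choose $|c|(x)$ so that $|c|(x)A(w)\in O$. Then the programs (7) differ at $x$.

Whether some $w$ has $A(w)\bowtie\frac12$ is undecidable. This proves Theorem 5.2 and the undecidability claim in Theorem 3.1(2).

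*No computable bound.* Let $\Phi$ be any set of admissible operations with a threshold, and suppose that a computable bound $B(n)$ existed. The total size $n$ of the programs (7) is computable from the automaton. By the argument above, some $w$ would have $A(w)\bowtie\frac12$ exactly when $|U|\bowtie\frac12$ at some state of a representation with at most $B(n)$ states.

The program $U$ uses only basic operations and rational constants. So this last condition is decidable, by the encoding in the proof of Theorem 3.1(1). This is a contradiction. ∎

**Proof of Theorem 5.3.** Whether an automaton accepts some word with probability exactly $1$ is decidable, by the subset construction on supports. So it remains undecidable whether $\sup_wA(w)=1$ for automata with $A(w)<1$ for all $w$.

For such an automaton, take $U$ from Lemma 5.1 and a fresh atom $d$, and put

$$W=\mathtt{while}\ U\ \mathtt{do}\ (\mathtt{try}\ d\ \mathtt{catch}\ \mathtt{skip}).$$

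The body always has mass $1$. If $\sup_wA(w)<1$, then the guard is bounded away from $1$. Hence $[W]=\mathtt{skip}$ in every representation.

If $\sup_wA(w)=1$, choose words $w_j$ with $\prod_jA(w_j)>0$. Form the disjoint union of finite representations with states $x_j$ such that $|U|(x_j)=A(w_j)$, and let $d$ send $x_j$ to $x_{j+1}$. In this countable representation,

$$|W|(x_0)=1-\prod_{j\ge0}A(w_j)<1.$$

So $[W]=\mathtt{skip}$ holds in all countable representations exactly when $\sup_wA(w)<1$. ∎
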